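\documentclass{article}
\usepackage{amssymb, amsmath}

\def\Riem{\mathop{\rm Rm}}
\def\tr{\mathop{\rm tr}}
\def\Vol{\mathop{\rm Vol}}
\def\inj{\mathop{\rm inj}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\OO{\mathcal{O}}
\def\eps{\epsilon}
\def\ddb{\partial\bar\partial}

\newcommand{\qed}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Flexibility of polytope metrics and complete scalar-flat K\"ahler metrics on $\C^n$ with $n$ symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complete scalar-flat toric K\"ahler metrics whose moment polytope is the quadrant are known to form a two-parameter family.
We show that no classification by finitely many parameters exists in any higher dimension.
For every $n\ge3$ we construct a Hilbert cube of pairwise non-homothetic complete scalar-flat toric K\"ahler metrics on $\C^n$, all with the orthant as moment polytope.
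They are non-collapsed, with quadratic curvature decay and volume growth $R^{2n}(\log R)^2$.
Some excess over Euclidean growth is necessary, since without it such a metric is flat.
We also show that the metrics induced on a coordinate subspace of complex codimension two can approximate any K\"ahler metric.
\end{abstract}

\section{Introduction}

Our subject is the space of complete scalar-flat K\"ahler metrics on $\C^n$ that are invariant under the standard torus $T^n$.
Such a metric is encoded by a convex function $U$ on the image of its moment map \cite{G}, and zero scalar curvature is Abreu's equation \cite{Ab}
\begin{equation}\label{EqnAbreu}
\sum_{i,j}\frac{\partial^2U^{ij}}{\partial x_i\partial x_j}\;=\;0,\qquad (U^{ij})=(\nabla^2U)^{-1}.
\end{equation}
For $n=2$ the solutions are understood.
Donaldson \cite{Do} found the generalized Taub-NUT metrics while studying blow-up limits of toric metrics of constant scalar curvature, and Abreu and Sena-Dias \cite{AS} extended them to other unbounded polygons.
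Weber \cite{W} and Sena-Dias \cite{SD} proved classification theorems.
In particular the quadrant carries only a two-parameter family of complete solutions, with no assumption made on curvature or volume.

These proofs turn (\ref{EqnAbreu}) into a linear equation by means of isothermal coordinates, and they leave open whether the finiteness is special to $n=2$.
In higher dimensions there are explicit finite-dimensional families \cite{HS} \cite{AR} \cite{AC}, and further Ricci-flat metrics of Taub-NUT type \cite{Ma}.
There are also uniqueness theorems for ALE metrics \cite{Y} and for metrics uniformly equivalent to a Ricci-flat cone \cite{Kl}.
We show that finiteness fails for every $n\ge3$, already on the simplest polytope and under strong conditions at infinity.

Let $r$ be the distance from the origin and $B_R=\{r<R\}$.
We consider the following conditions on a K\"ahler metric $g$ on $\C^n$.
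\begin{itemize}
\item[A)] (Toric instanton) $g$ is complete, scalar-flat and $T^n$-invariant.
\item[B)] (Quadratic decay) $|\Riem|\le C(1+r)^{-2}$.
\item[C)] (Non-collapsing) The injectivity radius obeys $\inj\ge C^{-1}(1+r)$.
\end{itemize}
With Euclidean volume growth, a classification survives in all dimensions.

\begin{theorem}[Euclidean growth]\label{TheoremFlat}
Let $n\ge2$. If $g$ satisfies (A)-(C) and $\liminf_{R\to\infty}R^{-2n}\Vol B_R<\infty$, then $g$ is flat. (Cf. Section \ref{SectionFlat}.)
\end{theorem}

Our main result is that a logarithmic excess of volume makes room for infinitely many parameters.

\begin{theorem}[Infinitely many parameters]\label{TheoremCube}
Let $n\ge3$. There is a family of K\"ahler metrics $g_t$ on $\C^n$, depending continuously in $C^\infty_{loc}$ on $t\in[0,1]^{\mathbb N}$, with the following properties.
Each $g_t$ satisfies (A)-(C), has moment polytope $[0,\infty)^n$, and has
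\begin{equation}\label{EqnVolume}
C^{-1}R^{2n}(\log R)^2\;\le\;\Vol B_R\;\le\;CR^{2n}(\log R)^2\qquad(R\ge2).
\end{equation}
No two of the $g_t$ are homothetic as Riemannian manifolds. (Cf. \S\ref{SubSecCube}.)
\end{theorem}

The family comes from a more general flexibility, which does not need a torus.

\begin{theorem}[Flexibility in codimension two]\label{TheoremFlex}
Let $1\le m\le n-2$, let $G\subseteq U(m)$ be a closed subgroup, and let $\chi_*$ be any $G$-invariant K\"ahler metric on $\C^m$.
There is a sequence of complete scalar-flat K\"ahler metrics on $\C^n$, each of bounded curvature and invariant under $G\times U(n-m)$, whose restrictions to the totally geodesic subspace $\C^m\times\{0\}$ converge to $\chi_*$ in $C^\infty_{loc}$.
If $G\supseteq T^m$, their moment polytope is $[0,\infty)^n$.
Either one of the following can be arranged in addition.
\begin{itemize}
\item[i)] If $\chi_*$ is uniformly equivalent to the Euclidean metric and has bounded derivatives of all orders, the convergence is uniform on $\C^m$ with all derivatives.
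\item[ii)] If $m=1$, each metric satisfies (B), (C) and (\ref{EqnVolume}).
\end{itemize}
(Cf. \S\ref{SubSecFlex}.)
\end{theorem}

Thus complete solutions of (\ref{EqnAbreu}) on the orthant contain, up to an arbitrarily small error, a free function of $n-2$ variables.

The construction starts from scalar-flat metrics of Hwang and Singer \cite{HS} on $\C^m\times\C^k$, $k\ge2$, viewed as a sum of $k$ copies of a negative line bundle over $\C^m$.
There is one for each flat metric $\chi$ on the zero section, and all are asymptotic to the same cone, whose link is not compact.
On this cone, waves of long wavelength along $\C^m$ decay relative to the cone metric (Lemma \ref{LemmaRoots}).
Because $\C^m$ is not compact, these waves form an infinite-dimensional space.
We cap off each wave by a Hwang-Singer metric whose parameter $\chi$ varies slowly over $\C^m$, and then correct the error.
Adding a wave that grows exponentially along $\C^m$ enlarges the caps fast enough to give quadratic curvature decay.

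Section \ref{SectionReduction} sets up the reduction, which follows Calabi \cite{Ca}, LeBrun \cite{LeB}, Pedersen-Poon \cite{PP} and \cite{HS}.
Section \ref{SectionFlat} is independent of the rest of the paper.
Section \ref{SectionAnalysis} contains the analysis, and Section \ref{SectionGeometry} draws the geometric conclusions.
The use of indicial roots is as in \cite{LM}, and patching the inverses of model operators is a familiar device in adiabatic constructions such as \cite{Fi} \cite{Li} \cite{Sz}.

{\bf Remark.} We do not describe all complete solutions on the orthant, and we do not claim that $(\log R)^2$ is the least possible excess of volume.

\section{K\"ahler Reduction}\label{SectionReduction}

We reduce by the group $U(k)$ rather than by the torus.
Write $n=m+k$ with $m\ge1$ and $k\ge2$, use coordinates $(y,\zeta)\in\C^m\times\C^k$, and fix the constants
\[
\kappa=k(k-1),\qquad c=\frac{\kappa}{n(n-1)},\qquad \mu=\frac{2}{c(n-2)}.
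\]
We write $\ddb f$ for the $m\times m$ matrix $(f_{a\bar b})$ of $y$-derivatives, $\triangle_0f$ for its trace, and $\triangle_hf=\tr(h^{-1}\ddb f)$.
The metric with potential $\Phi$ is $g=\Phi_{i\bar j}dz^id\bar z^j$.
Its Laplacian is $\triangle=g^{i\bar j}\partial_i\partial_{\bar j}$, and $S=-\triangle\log\det(\Phi_{i\bar j})$ is a positive multiple of its scalar curvature.

\subsection{Fundamentals}

Let $u(y,s)$ be a real function on $\C^m\times[0,\infty)$ such that $u-s\log s$ is smooth. Define $h,H,V,b,D$ by
\[
h=-\ddb u,\qquad u_{ss}=\frac1H=\frac1s+V,\qquad b=\frac Hs=\frac1{1+sV},\qquad D=s^{k-1}\det h.
\]
We call $u$ {\it admissible} if $h>0$ and $b$ lies between two positive constants.
We also regard $u$ as a function of $(y,\xi)\in\C^m\times\C^k$ through $s=|\xi|^2$.
Let $\eta={\rm Im}\,(\bar\xi\cdot d\xi)/s$, so that $|d\xi|^2=s\,g_{FS}+ds^2/(4s)+s\eta^2$.

\begin{lemma}[The reduced equation]\label{LemmaReduction}
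If $u$ is admissible, then $\zeta=e^{(u_s-\log s)/2}\xi$ and $\Phi=su_s-u$ define a $U(k)$-invariant K\"ahler potential $\Phi(y,\zeta)$ on $\C^n$.
With $A=-{\rm Im}\,\partial_yu_s$, its metric is
\begin{equation}\label{EqnMetric}
\begin{aligned}
g&=h+s\,g_{FS}+\frac{ds^2}{4H}+H(\eta+A)^2\\
&=h+|d\xi|^2+\tfrac14V\,ds^2-Vb\,(s\eta)^2+2b\,(s\eta)A+sb\,A^2.
\end{aligned}
\end{equation}
The volume form pushes forward to a constant multiple of $D\,ds\,dy$, and
\begin{align}
S[u]&=\frac\kappa s-\triangle_h\log(DH)-\frac{(DH)_{ss}}D\label{EqnS}\\
&=\kappa Vb-\triangle_h\log(b\det h)-\frac{(s\partial_s^2+2k\partial_s)(b\det h)}{\det h}.\label{EqnSReg}
\end{align}
\end{lemma}
{\it Proof}.
Since $u_{ss}$ is comparable to $1/s$, the function $t=\log|\zeta|^2=u_s$ increases from $-\infty$ to $\infty$ with $s$.
So $(y,\xi)\mapsto(y,\zeta)$ is a diffeomorphism of $\C^n$, and $\Phi$ is smooth.
As a function of $(y,t)$ it satisfies
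\[
\Phi_t=s,\qquad\Phi_{tt}=H,\qquad\Phi_{ta}=-Hu_{sa},\qquad\Phi_{a\bar b}=h_{a\bar b}+Hu_{sa}u_{s\bar b}.
\]
Hence $g=h+s\,g_{FS}+H|\partial t-\partial_yu_s|^2$, which is (\ref{EqnMetric}).
The second line of (\ref{EqnMetric}) shows that $g>0$ at $\xi=0$ also.
We have $\det(\Phi_{i\bar j})=DHe^{-kt}$, which gives the volume form.
Each $h(\cdot,s)$ is K\"ahler, so on functions of $(y,s)$ we have $\triangle f=\triangle_hf+D^{-1}(DHf_s)_s$.
Now $\triangle t=(k-1)/s$ gives (\ref{EqnS}), and $(1-b)/s=Vb$ gives (\ref{EqnSReg}).
\qed

The function $s$ is the moment map of the center of $U(k)$.
For a constant $\lambda_0>0$ we have the scaling law
\begin{equation}\label{EqnScaling}
S[\lambda_0^{-1}u(\cdot,\lambda_0\,\cdot)](y,s)\;=\;\lambda_0\,S[u](y,\lambda_0s).
\end{equation}

\subsection{The Hwang-Singer metrics and their cone}

Let $\chi$ be a constant positive Hermitian matrix and $h=\chi+sI$.
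Then $S=0$ reads $(DH)_{ss}=\kappa D/s$.
If $\det h=\sum_{i=0}^md_is^i$, this is solved by
\[
b\;=\;\frac{1}{\det h}\sum_{i=0}^m\frac{\kappa\,d_is^i}{(k+i)(k+i-1)}.
\]
Thus $b(0)=1$ and $c\le b\le1$, and at infinity $1/H=(cs)^{-1}-\mu(\tr\chi)s^{-2}+O(s^{-3})$.
Write $V(s,\chi)$ for the corresponding $V$.
Let $v(s,\chi)$ be the solution of $v_{ss}=1/H$ of the form
\begin{equation}\label{EqnV}
v(s,\chi)\;=\;c^{-1}s\log s+\mu(\tr\chi)\log s+v_1(s,\chi),
\end{equation}
where $v_1$ is analytic in $(1/s,\chi)$ near $s=\infty$ and vanishes there.
Then $v-s\log s$ is smooth in $(s,\chi)$ up to $s=0$.
The {\it model} $u_\chi$ and the {\it cone} $u_\infty$ are the solutions of $S=0$ given by
\[
u_\chi=-\chi_{a\bar b}y^a\bar y^b-s|y|^2+v(s,\chi),\qquad u_\infty=-s|y|^2+c^{-1}s\log s.
\]
The cone is used only for $s>0$. It has $h=sI$, $H=cs$ and $D=s^{n-1}$.

\subsection{The linearized equation}

Let $L_\chi$ and $L_\infty$ be the linearizations of $S$ at $u_\chi$ and $u_\infty$.
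In either case put
\[
T=\triangle_h+H\partial_s^2,\qquad p=\frac{(DH)_s}{D},\qquad N=H\partial_s^2+p\,\partial_s.
\]
The formal adjoint of $T$ for the measure $D\,ds\,dy$ is $T^*f=\triangle_hf+D^{-1}(DHf)_{ss}$.

\begin{lemma}\label{LemmaLinearization}
Both linearizations are given by
\begin{align}
L&=T^*T-\kappa s^{-1}\triangle_h\label{EqnLPositive}\\
&=(\triangle_h+N)^2+p\,\tr\big((h^{-1})_s\,\ddb\,\cdot\,\big)-p_sN-p_{ss}H\partial_s.\label{EqnLElliptic}
\end{align}
\end{lemma}
{\it Proof}.
A variation $\psi$ of $u$ changes $\log D$ by $-\triangle_h\psi$ and $\log(DH)$ by $-T\psi$.
In the background, $DH$ is independent of $y$ and $(DH)_{ss}=\kappa D/s$.
So (\ref{EqnS}) gives (\ref{EqnLPositive}).
With $\triangle=\triangle_h+N$ we have $T=\triangle-p\partial_s$ and $T^*=\triangle+p\partial_s+\kappa/s$.
Therefore
\[
L=\triangle^2+[p\partial_s,\triangle]-(p\partial_s)^2+\kappa b\,\partial_s^2.
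\]
Expanding, and using the background equation in the form $\kappa b=Hp_s+p^2-pH_s$, gives (\ref{EqnLElliptic}).
\qed

On the cone, put $\tau=\log s$. Then (\ref{EqnLPositive}) says that $s^2L_\infty=c^2\,\Pi(\partial_\tau,-\triangle_0/c)$, where
\[
\begin{aligned}
\Pi(\rho,a)&=\big(\rho(\rho-1)-a\big)\big((\rho+n-1)(\rho+n-2)-a\big)+n(n-1)a\\
&=(\nu-a)^2-(n-1)(\nu-2a),\qquad\nu=\rho(\rho+n-2).
\end{aligned}
\]

\begin{lemma}[Indicial roots]\label{LemmaRoots}
If $a\ge0$ and $2-n<{\rm Re}\,\rho<0$, then $\Pi(\rho,a)\ne0$.
Further, there is a function $\rho(z)=-\mu z+O(z^2)$, holomorphic near a disk $|z|\le z_0$ and real for real $z$, with $\Pi(\rho(z),-z/c)=0$ and $|\rho(z)|<\frac18$.
\end{lemma}
{\it Proof}.
If $\Pi=0$, then $w=\nu-a$ solves $w^2-(n-1)w+(n-1)a=0$.
For $a\ge0$ this forces ${\rm Re}\,w\ge0$, hence ${\rm Re}\,\nu\ge0$.
But ${\rm Re}\,\nu<0$ in the given strip.
The second claim is the implicit function theorem, since $\Pi=0$, $\Pi_\rho=-(n-1)(n-2)$ and $\Pi_a=2(n-1)$ at the origin.
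\qed

The first claim will give invertibility.
The second gives the long waves: if $\triangle_0f=zf$ with $z$ small, then $s^{\rho(z)}f$ solves the linearized equation and grows more slowly in $s$ than $u_\infty$.

\section{The case of Euclidean volume growth}\label{SectionFlat}

Here we prove Theorem \ref{TheoremFlat}.
We show that the Ricci potential is constant, and then that the coordinates $z_i$ have bounded gradient.
Two published results are used.
The Cheng-Yau estimate \cite{CY} says that a harmonic function on a complete manifold with ${\rm Ric}\ge0$ obeys $\sup_{B_{R/2}}|df|\le CR^{-1}\sup_{B_R}|f|$.
The theorem of Riebesehl-Schulz \cite{RS} says that a K\"ahler metric on $\C^n$ which has constant determinant and is uniformly equivalent to the Euclidean metric has constant coefficients.
Compare \cite{Kl}, where uniform equivalence to a cone is a hypothesis.

\medskip\noindent{\it Proof of Theorem \ref{TheoremFlat}}.
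Let $R\to\infty$ along a sequence with $\Vol B_{2R}\le CR^{2n}$.

\underline{\it A connected limit.}
Let $E_R$ be the unbounded component of $\C^n\setminus\overline{B_R}$, let $\Omega_R$ be its complement, and let $\Sigma_R=\partial\Omega_R\subseteq\{r=R\}$.
The closed connected sets $\overline{E_R}$ and $\Omega_R$ cover $\C^n$, so their intersection $\Sigma_R$ is connected, by the unicoherence of $\R^{2n}$.
It meets every coordinate axis.

In the metric $R^{-2}g$, the $\frac34$-neighborhood of $\Sigma_R$ has bounded curvature and volume, and injectivity radius bounded below.
The Ricci form is harmonic, so elliptic estimates bound the derivatives of curvature on smaller neighborhoods.
Along a subsequence, neighborhoods of $\Sigma_R$ therefore converge smoothly, with their local holomorphic charts, to a connected K\"ahler manifold $W$, and $\Sigma_R$ converges to a compact subset of $W$.

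\underline{\it The Killing fields stay independent.}
Let $\mathcal X_i$ be the field that rotates $z_i$.
At a point of $\Sigma_R$ on another axis, $\mathcal X_i=0$ and $\nabla\mathcal X_i$ is the unit-speed rotation of a complex line.
Since $\nabla^2\mathcal X_i=\Riem*\mathcal X_i$, the $\mathcal X_i$ subconverge to holomorphic Killing fields on $W$.

Take a point of $\Sigma_R$ on the first axis.
There $|\mathcal X_1|$ is bounded below in $R^{-2}g$.
Otherwise the $T^n$-orbit of the point would lie in a small convex ball, and its center of mass would be a fixed point of $T^n$ other than the origin.
The other fields vanish at this point and rotate mutually orthogonal complex lines normal to the axis.
So in suitable coordinates at the limit point, the holomorphic section $\varsigma=\mathcal X_1^{1,0}\wedge\dots\wedge\mathcal X_n^{1,0}$ has leading term a non-zero multiple of $w_2\cdots w_n$.
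In particular $\varsigma\not\equiv0$ on $W$.

\underline{\it A Harnack inequality for the coordinates.}
The set $W'=\{\varsigma\ne0\}$ is connected. Fix a point in it, and let $p_R$ be points of $\C^n$ converging to that point.
Since $d\log z_i(\mathcal X_j)=\sqrt{-1}\,\delta_{ij}$, the forms $d\log z_i$ are uniformly bounded on compact subsets of $W'$.
So the functions $f_i=z_i/z_i(p_R)$ are uniformly bounded on compact subsets of $W'$.
By the maximum principle on small holomorphic disks with boundary in $W'$, they are uniformly bounded on compact subsets of $W$. In particular
\begin{equation}\label{EqnCoordHarnack}
\sup_{B_R}|z_i|\;\le\;\sup_{\Sigma_R}|z_i|\;\le\;C|z_i(p_R)|.
\end{equation}

\underline{\it The metric is Ricci-flat.}
The function $F=\log|dz_1\wedge\dots\wedge dz_n|_g^2$ is harmonic because $S=0$.
In the rescaled metric, $|df_1\wedge\dots\wedge df_n|$ is bounded above on compact subsets of $W$.
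At $p_R$ it is a fixed multiple of $1/|\varsigma|$, so it is bounded below there.
Thus $F-F(p_R)$ is bounded above on compact subsets of $W$, and Harnack's inequality bounds the oscillation of $F$ on $\Sigma_R$.
By the maximum principle $F$ is bounded on $\C^n$.
Now $\min_{\Sigma_R}(F-\inf F)=\min_{\Omega_R}(F-\inf F)\to0$.
Harnack's inequality gives $\max_{\Omega_R}(F-\inf F)\to0$, so $F$ is constant.

\underline{\it The metric is flat.}
We return to the unscaled metric.
As $F$ is constant, $|z_1\cdots z_n|$ is a constant multiple of $|\mathcal X_1^{1,0}\wedge\dots\wedge\mathcal X_n^{1,0}|$, which is at most $CR^n$ at $p_R$.
By (\ref{EqnCoordHarnack}), $\prod_i\sup_{B_R}|z_i|\le CR^n$.
The Cheng-Yau estimate at the origin shows that each factor is at least $C^{-1}R$, so each is at most $CR$.
The same estimate now gives $|dz_i|\le C$ everywhere.
Hence $g$ is bounded below by a multiple of the Euclidean metric.
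Its determinant is constant, so the two are uniformly equivalent, and \cite{RS} applies.
\qed

\section{Global analysis of the reduced equation}\label{SectionAnalysis}

In \S\ref{SubSecModel} we invert the model operators.
In \S\ref{SubSecWaves} we build long waves on the cone, in \S\ref{SubSecApprox} we cap them off, and in \S\ref{SubSecExact} we correct the result to an exact solution.

\subsection{The model operators}\label{SubSecModel}

Put $q=1+|\xi|^2=1+s$ and give $\C^m\times\C^k$ the metric $\hat g=|dy|^2+q^{-1}|d\xi|^2$.
The second factor has a cylindrical end, so $\hat g$ has bounded geometry.
Let $\mathsf H^i$ be the space of $U(k)$-invariant functions with $i$ derivatives in $L^2(\hat g)$.
For $i>n$ it is an algebra.

For every $\beta\in\R$, the operators
\begin{equation}\label{EqnDs}
\partial_s,\;\;s\partial_s^2\;:\;q^\beta\mathsf H^{i+2}\longrightarrow q^{\beta-1}\mathsf H^i
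\end{equation}
are bounded. This is clear away from $\xi=0$.
Near $\xi=0$, note that $s\partial_s^2+k\partial_s$ is the flat Laplacian $\triangle_\xi$, and that
\[
f_s(y,\xi)=\int_0^1t^{k-1}(\triangle_\xi f)(y,\sqrt t\,\xi)\,dt.
\]
Dilation by $\sqrt t$ has norm at most $t^{-k/2}$ on the Sobolev spaces of a ball, which proves (\ref{EqnDs}).

\begin{proposition}[Invertibility]\label{PropModel}
If $2-n<\gamma<0$ and $i\ge0$, then $L_\chi:q^\gamma\mathsf H^{i+4}\to q^{\gamma-2}\mathsf H^i$ is an isomorphism.
Its inverse is uniformly bounded for $\chi$ in a compact set of positive matrices.
\end{proposition}
{\it Proof}.
Let $P_\gamma=q^{2-\gamma}L_\chi q^\gamma$.
We have $N=b\triangle_\xi+s^{-1}(p-kb)\,s\partial_s$, and $s^{-1}(p-kb)$ is smooth.
So by (\ref{EqnLElliptic}), $P_\gamma$ is the restriction to invariant functions of a $U(k)$-invariant operator which is uniformly elliptic for $\hat g$ and whose coefficients have bounded derivatives.
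It depends continuously on $(\chi,\gamma)$.
It therefore suffices to treat a fixed $\chi$ and $i=0$.
Unmarked norms below are $L^2$ norms.
By (\ref{EqnLPositive}), $P_\gamma$ and $P_{2-n-\gamma}$ are formal adjoints for the measure $q^{-n}D\,ds\,dy$, which is comparable to the volume measure of $\hat g$.

\underline{\it The middle weight $\gamma_0=1-n/2$.}
Let $\psi$ be smooth, invariant and compactly supported, and take its Fourier transform in $y$.
At frequency $\omega$, the operator $-\triangle_h$ becomes multiplication by a function $a(s)$ comparable to $|\omega|^2/q$.
By (\ref{EqnLPositive}), the quadratic form of $L_\chi$ becomes
\[
Q=\int_0^\infty\Big(|H\hat\psi_{ss}-a\hat\psi|^2+\kappa\,\frac as\,|\hat\psi|^2\Big)D\,ds.
\]
There are no boundary terms, since $DH$ vanishes to order $k\ge2$ at $s=0$.
We claim that $\int q^{-2}|\hat\psi|^2D\,ds\le CQ$.
For $|\omega|\ge1$ the second term of $Q$ gives this.
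For $|\omega|\le1$ we have $a^2\le Ca/s$, so $Q$ controls $\int H^2|\hat\psi_{ss}|^2D\,ds$.
If $w=s^{k-1}q^l$ with $l\ge-1$, then $(sw)_s\ge w$, and integration by parts gives the Hardy inequality $\int w|f|^2\le4\int s^2w|f_s|^2$.
Using it twice,
\[
\int s^{k-1}q^{m-2}|\hat\psi|^2\;\le\;4\int s^{k-1}q^m|\hat\psi_s|^2\;\le\;16\int s^{k+1}q^m|\hat\psi_{ss}|^2.
\]
As $D$ is comparable to $s^{k-1}q^m$ and $H$ to $s$, the claim follows.

Thus $\|f\|\le C\|P_{\gamma_0}f\|$, and by elliptic estimates $\|f\|_{\mathsf H^4}\le C\|P_{\gamma_0}f\|$.
A function orthogonal to the range is a weak $L^2$ solution of $P_{\gamma_0}f=0$, so it lies in $\mathsf H^4$ and vanishes.
Hence $P_{\gamma_0}$ is invertible.

\underline{\it The other weights.}
For large $s$, the coefficients of $P_\gamma$ differ by $O(1/s)$ from those of $c^2\Pi(\gamma+\partial_\tau,-\triangle_0/c)$.
This is an elliptic operator with constant coefficients on $\C^m\times\R$, and by Lemma \ref{LemmaRoots} its full symbol has no real zeros.
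So $\|f\|_{\mathsf H^4}\le C\|P_\gamma f\|$ when $f$ is supported where $s$ is large.
With a cutoff and local elliptic estimates we obtain, for some $s_0$ and all $f\in\mathsf H^4$,
\[
\|f\|_{\mathsf H^4}\;\le\;C\|P_\gamma f\|+C\|f\|_{L^2(s\le s_0)}.
\]
If $\gamma\le\gamma_0$, the last norm is at most
$C\|q^{\gamma-\gamma_0}f\|\le C\|q^{\gamma-\gamma_0}P_\gamma f\|\le C\|P_\gamma f\|$.
These estimates are locally uniform in $\gamma$, so the continuity method shows that $P_\gamma$ is invertible for $2-n<\gamma\le\gamma_0$.
If $\gamma_0\le\gamma<0$, the invertibility of the adjoint $P_{2-n-\gamma}$ gives $\|f\|\le C\|P_\gamma f\|$, and the continuity method applies again.
\qed

\subsection{Long waves on the cone}\label{SubSecWaves}

The data for the construction are a small number $\eps>0$, a number $\delta\in[0,1]$, and a K\"ahler metric $\chi_0=\ddb\varphi$ on $\C^m$ such that, for some $M\ge1$,
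\begin{equation}\label{EqnData}
\chi_0\ge M^{-1}I,\qquad|\partial^\alpha\chi_0|\le M^{|\alpha|+1}\quad\text{for all multi-indices }\alpha.
\end{equation}
{\it We require $\delta=0$ unless $m=1$.}
In the rest of Section \ref{SectionAnalysis}, $\eps$ is small depending on $n$ and $M$.
Constants depend only on $n$, $M$ and the number of derivatives taken.

For $m=1$ we use the Bessel function
\[
\mathcal I(y)=\frac1{2\pi}\int_0^{2\pi}\exp\big(2\,{\rm Re}\,(ye^{\sqrt{-1}\theta})\big)\,d\theta=I_0(2|y|),
\]
which obeys $\triangle_0\mathcal I=\mathcal I$ and $|\partial^\alpha\mathcal I|\le2^{|\alpha|}\mathcal I$.
Put $\rho_\eps=\rho(\eps^2)\in(-\frac18,0)$, and expand $e^{\tau\rho(z)}=\sum_{j\ge0}e_j(\tau)z^j$, so that $e_0=1$ and $e_1=-\mu\tau$.
Define the wave $\Theta$ and the scale $\lambda\ge1$ by
\[
\begin{aligned}
\Theta(y,\tau)&=\sum_{j\ge0}\eps^{2j-2}e_j(\tau)(\triangle_0^j\varphi)(\eps y)+\delta\eps^{-2}e^{\rho_\eps\tau}\mathcal I(\eps y),\\
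\lambda(y)&=\big(1+\delta\,\mathcal I(\eps y)\big)^{1/(1-\rho_\eps)}.
\end{aligned}
\]
The Hessian of the wave is
\begin{equation}\label{EqnX}
X=\ddb\Theta=\sum_{j\ge0}\eps^{2j}e_j(\tau)(\triangle_0^j\chi_0)(\eps y)+\delta e^{\rho_\eps\tau}\mathcal I(\eps y).
\end{equation}
The cap over $y$ will sit where $s$ is comparable to $\lambda(y)$, and its parameter will be
\[
\chi_\eps(y)=X(y,\log\lambda(y)).
\]

For a function of $(y,\tau)$, the notation $f=\OO(w)$ will mean that $|\partial_y^\alpha\partial_\tau^if|\le C_{\alpha,i}\,\eps^{|\alpha|}w$ for all $\alpha$ and $i$.
For a function of $(y,s)$ it means the same with $(\lambda+s)\partial_s$ in place of $\partial_\tau$.
Since $\partial_y\log\lambda=\OO(\eps)$, such estimates are unaffected by the changes of variable $\tau=\log\lambda+\ell$ and $s=\lambda\sigma$.

\begin{lemma}[Estimates for the wave]\label{LemmaWave}
For $\tau\ge0$ the function $\Theta$ is smooth and solves $L_\infty\Theta=0$.
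The matrices $\chi_\eps/\lambda$ lie in a fixed compact set of positive matrices, and
\begin{equation}\label{EqnChiEps}
\chi_\eps=\chi_0(\eps y)+\delta\lambda^{\rho_\eps}\mathcal I(\eps y)+\OO(\eps^2\lambda).
\end{equation}
At $\tau=\log\lambda+\ell$ with $\ell\ge0$, both $X$ and $\Theta_\tau$ are $\OO(\lambda e^{\ell/8})$, and the function
\[
\Gamma(y,\ell)=\Theta(y,\log\lambda+\ell)-\Theta(y,\log\lambda)+\mu\ell\tr\chi_\eps
\]
is $\OO(\eps^2\lambda e^{\ell/8})$.
\end{lemma}
{\it Proof}.
Cauchy's estimate gives $|\partial_\tau^ie_j|\le z_0^{-j}e^{\tau/8}$.
For $j\ge1$ we have $\triangle_0^j\varphi=\triangle_0^{j-1}\tr\chi_0$.
So by (\ref{EqnData}) the series converge geometrically, with all derivatives.
The equation $L_\infty\Theta=0$ follows term by term from $\Pi(\partial_\tau,-z/c)e^{\tau\rho(z)}=0$.

For $\ell\ge0$ we have $e^{\tau/8}\le\lambda e^{\ell/8}$, and by the choice of $\lambda$,
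\[
\delta e^{\rho_\eps\tau}\mathcal I(\eps y)\;\le\;\delta\lambda^{\rho_\eps}\mathcal I(\eps y)\;=\;\lambda-\lambda^{\rho_\eps}\;\in\;[\lambda-1,\lambda].
\]
Using $e_1=-\mu\tau$ and $\rho_\eps=-\mu\eps^2+O(\eps^4)$, we read off (\ref{EqnChiEps}) and
\[
X=\OO(\lambda e^{\ell/8}),\qquad X_\tau=\OO(\eps^2\lambda e^{\ell/8}),\qquad\Theta_\tau+\mu\tr X=\OO(\eps^2\lambda e^{\ell/8}).
\]
The least eigenvalue of $\chi_\eps$ is at least $M^{-1}+\lambda-1-C\eps^2\lambda\ge\lambda/(2M)$.
Finally $\Gamma(y,0)=0$ and $\Gamma_\ell=(\Theta_\tau+\mu\tr X)-\mu\tr(X-\chi_\eps)$, so the estimate for $\Gamma$ follows by integration in $\ell$.
\qed

\subsection{The approximate solution}\label{SubSecApprox}

Fix a smooth function $\ell(\sigma)\ge0$ that equals $0$ for $\sigma\le1$ and $\log\sigma$ for $\sigma\ge2$.
With $\sigma=s/\lambda(y)$, define
\[
u_0=-s|y|^2-\Theta(y,\log\lambda)+c^{-1}s\log\lambda+\lambda\,v(\sigma,\chi_\eps/\lambda)-\Gamma(y,\ell(\sigma)).
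\]
Then $u_0-s\log s$ is smooth. By (\ref{EqnV}),
\begin{equation}\label{EqnOuter}
u_0=u_\infty-\Theta(y,\log s)+\lambda\,v_1(\sigma,\chi_\eps/\lambda)\qquad\text{for }\sigma\ge2.
\end{equation}
The matching works because the same constant $\mu$ appears in (\ref{EqnV}) and in Lemma \ref{LemmaRoots}.

\begin{lemma}[Estimates for the error]\label{LemmaApprox}
The function $u_0$ is admissible, and its data $h_0$, $V_0$ obey
\begin{equation}\label{EqnApproxData}
\begin{gathered}
h_0=\chi_\eps+sI+\OO\big(\eps^2(\lambda+s)\big),\qquad V_0=V(s,\chi_\eps)+\OO\big(\eps^2(\lambda+s)^{-1}\big),\\
\partial_y(\partial_su_0+|y|^2)=\OO(\eps).
\end{gathered}
\end{equation}
Moreover
\begin{equation}\label{EqnError}
(\lambda+s)\,S[u_0]=\OO\big(\eps^{1/2}(1+\sigma)^{-21/16}\big).
\end{equation}
\end{lemma}
{\it Proof}.
By the chain rule and Lemma \ref{LemmaWave}, $\ddb[\Theta(y,\log\lambda)]=\chi_\eps+\OO(\eps^2\lambda)$.
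At fixed $s$ we have
\[
\partial_y(\lambda v)=(v-\sigma v_\sigma)\,\partial_y\lambda+\lambda\,v_\chi\cdot\partial_y(\chi_\eps/\lambda).
\]
The functions $v-\sigma v_\sigma$ and $v_\chi$ are smooth at $\sigma=0$ and are $\OO(1+\sigma)$.
So $\partial_y(c^{-1}s\log\lambda+\lambda v)=\OO(\eps(\lambda+s))$.
Together with the estimate for $\Gamma$ and the homogeneity $V(\lambda\sigma,\lambda\chi)=\lambda^{-1}V(\sigma,\chi)$, this gives (\ref{EqnApproxData}), and hence admissibility.

We estimate $S[u_0]$ in two ways.
First insert the pair $(\chi_\eps+sI,\,V(s,\chi_\eps))$ in (\ref{EqnSReg}).
The first and third terms cancel for each $y$, and the second term carries two $y$-derivatives.
With (\ref{EqnApproxData}) this gives
\[
(\lambda+s)S[u_0]=\OO(\eps^2).
\]

Next let $\sigma$ be large and $w=u_0-u_\infty$.
Then $h_0/s=I-s^{-1}\ddb w$ and $1/b=1/c+sw_{ss}$.
By (\ref{EqnS}), $sS[u_0]$ is a fixed smooth function of $s^{-1}\ddb w$, of $sw_{ss}$, and of their derivatives up to order two in $(y,\tau)$.
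This function vanishes at zero, and its linear part is $sL_\infty w$.
By (\ref{EqnOuter}) and Lemma \ref{LemmaWave} its arguments are $\OO(\sigma^{-7/8})$, while $sL_\infty w=sL_\infty(\lambda v_1)=\OO(\sigma^{-2})$.
Taylor's formula gives
\[
(\lambda+s)S[u_0]=\OO\big((1+\sigma)^{-7/4}\big),
\]
and for bounded $\sigma$ this follows from the first estimate.
The geometric mean of the two estimates, with exponents $\frac14$ and $\frac34$, is (\ref{EqnError}).
\qed

\subsection{The exact solution}\label{SubSecExact}

Fix $\gamma=-\frac14$ and $j=n+8$.
For $y_0\in\C^m$ and a function $f(y,s)$, put $\lambda_0=\lambda(y_0)$ and $f^{y_0}(y,\xi)=f(y,\lambda_0|\xi|^2)$.
Define Banach spaces $\mathcal E$ and $\mathcal F$ by the norms
\[
\|\psi\|_{\mathcal E}=\sup_{y_0}\lambda_0^{-1}\big\|q^{-\gamma}\psi^{y_0}\big\|_{\mathsf H^{j+4}},\qquad
\|f\|_{\mathcal F}=\sup_{y_0}\lambda_0\big\|q^{2-\gamma}f^{y_0}\big\|_{\mathsf H^j}.
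\]
Here $q=1+|\xi|^2$, and the Sobolev norms are taken over $\{|y-y_0|<1\}\times\C^k$.
The factors of $\lambda_0$ agree with (\ref{EqnScaling}), so near a given $y_0$ we may assume that $\lambda_0=1$.
Since $\frac{21}{16}>1-\gamma$, estimate (\ref{EqnError}) gives
\begin{equation}\label{EqnErrorNorm}
\|\partial_y^\alpha S[u_0]\|_{\mathcal F}\;\le\;C_\alpha\,\eps^{|\alpha|+1/2}.
\end{equation}

\begin{lemma}[The nonlinear map]\label{LemmaNonlinear}
The map $\psi\mapsto S[u_0+\psi]-S[u_0]$ is smooth from a ball of fixed radius in $\mathcal E$ to $\mathcal F$, with derivatives bounded independently of $\eps$.
Near each $y_0$ it depends smoothly, with uniform bounds, on the rescaled data $(h_0/q,\,qV_0)\in C^{j+2}(\hat g)$.
\end{lemma}
{\it Proof}.
Take $\lambda_0=1$ and put $\hat h=h/q$. Then (\ref{EqnSReg}) reads
\[
qS=\kappa(qV)b-\triangle_{\hat h}\log(b\det\hat h)-\frac{q^{1-m}(s\partial_s^2+2k\partial_s)(q^mb\det\hat h)}{\det\hat h},\qquad b=\frac1{1+sV}.
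\]
By (\ref{EqnApproxData}), $h_0/q$ and $qV_0$ are bounded with all derivatives, and $h_0/q$ and $1+sV_0$ are bounded below.
By (\ref{EqnDs}), adding $\psi$ changes $\hat h$ and $sV$ by elements of $q^{\gamma-1}\mathsf H^{j+2}$, and changes $qV$ by an element of $q^{\gamma-1}\mathsf H^j$.
These changes are bounded linear functions of $\psi$.
The two spaces are algebras, and are modules over the bounded $C^{j+2}$ and $C^j$ functions respectively.
Applying (\ref{EqnDs}) once more, we see that the change in $qS$ lies in $q^{\gamma-1}\mathsf H^j$ and has the stated dependence.
\qed

\begin{proposition}[Uniform invertibility]\label{PropUniform}
For small $\eps$, the linearization $L:\mathcal E\to\mathcal F$ of $S$ at $u_0$ is invertible, and $\|L^{-1}\|\le C$.
\end{proposition}
{\it Proof}.
Let $1\le\Lambda\le1/\eps$, and replace the unit balls in the two norms by balls of radius $\Lambda$.
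On such a ball $\lambda$ changes by a bounded factor, so the new norms are equivalent to the old ones, with constants depending on $\Lambda$.
The constants $C$ below are independent of $\Lambda$.

Cover $\C^m$ by balls $B(y_i,\Lambda)$ whose doubles have bounded overlap.
Take a subordinate partition of unity $\beta_i$, and cutoffs $\tilde\beta_i$ that equal $1$ on $B(y_i,\Lambda)$ and are supported in $B(y_i,2\Lambda)$.
Their derivatives of positive order can be taken to be $O(1/\Lambda)$.
Let $L_i=L_{\chi_\eps(y_i)}$.
By Proposition \ref{PropModel} and Lemma \ref{LemmaWave}, the $L_i$ have uniformly bounded inverses in the global Sobolev norms rescaled by $\lambda(y_i)$.

Over $B(y_i,2\Lambda)$, the rescaled data of $u_0$ differ from those of this model by $O(\eps\Lambda)$, by (\ref{EqnApproxData}).
So $L-L_i$ has norm $O(\eps\Lambda)$ there, by Lemma \ref{LemmaNonlinear}.
The commutators of $L_i$ with the cutoffs have norm $O(1/\Lambda)$.
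Put $\theta=\eps\Lambda+1/\Lambda$ and $\mathcal Gf=\sum_i\tilde\beta_iL_i^{-1}(\beta_if)$.
Then $\|\mathcal G\|\le C$, and
\[
L\mathcal Gf-f=\sum_i\big((L-L_i)\tilde\beta_i+[L_i,\tilde\beta_i]\big)L_i^{-1}(\beta_if)
\]
has norm at most $C\theta\|f\|$.
Likewise $\|\beta_i\psi\|\le C\|L_i\beta_i\psi\|\le C\|L\psi\|+C\theta\|\psi\|$ for every $i$.
Choose $\Lambda$ large and then $\eps$ small.
The first estimate gives surjectivity, and the second gives $\|\psi\|\le C\|L\psi\|$.
\qed

\begin{theorem}[Existence]\label{ThmExistence}
There is $\eps_0=\eps_0(n,M)>0$ such that for $\eps<\eps_0$ the equation $S[u_0+\psi]=0$ has exactly one solution in a certain ball of fixed radius about $0\in\mathcal E$. It obeys
\begin{equation}\label{EqnPsi}
\|\partial_y^\alpha\psi\|_{\mathcal E}\;\le\;C_\alpha\,\eps^{|\alpha|+1/2}\qquad\text{for all }\alpha.
\end{equation}
The function $u=u_0+\psi$ defines a smooth scalar-flat K\"ahler metric $g$ on $\C^n$.
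If $\varphi$ is invariant under $G\subseteq U(m)$, then $g$ is invariant under $G\times U(k)$.
\end{theorem}
{\it Proof}.
For $z\in\C^m$ with $|z|<1$, consider
\[
\mathcal S(z,\psi)=S[u_0(\cdot+z/\eps,\cdot)+\psi].
\]
Translation by $z/\eps$ changes $\lambda$, and hence both norms, by a bounded factor.
By (\ref{EqnApproxData}), (\ref{EqnErrorNorm}) and Lemma \ref{LemmaNonlinear}, $\mathcal S$ is smooth in $(z,\psi)$ with bounds independent of $\eps$, and all $z$-derivatives of $\mathcal S(z,0)$ are $O(\eps^{1/2})$.
Proposition \ref{PropUniform} and the contraction principle give a unique zero $\psi_z$ in a fixed ball.
It is smooth in $z$, and $\|\psi_z\|_{\mathcal E}\le C\eps^{1/2}$.
Differentiating $\mathcal S(z,\psi_z)=0$ shows inductively that each $z$-derivative of $\psi_z$ is $O(\eps^{1/2})$.
By uniqueness $\psi_z=\psi_0(\cdot+z/\eps,\cdot)$, so $\psi=\psi_0$ obeys (\ref{EqnPsi}).
Uniqueness also gives $G$-invariance, since $u_0$ and the norms are $G$-invariant.

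By Sobolev embedding $\psi$ is $C^{11}$ in $(y,\xi)$ and $\psi_s$ is $C^9$.
For small $\eps$, the matrix $h$ of $u$ is comparable to $(\lambda+s)I$, and $c/2\le b\le2$.
The proof of Lemma \ref{LemmaReduction} therefore produces a $C^9$ potential $\Phi$ of a scalar-flat K\"ahler metric on $\C^n$.
It is smooth by elliptic regularity.
\qed

\section{The Orthant and General Induced Metrics}\label{SectionGeometry}

\subsection{Geometry of the solutions}

\begin{proposition}\label{PropGeometry}
The metric $g$ of Theorem \ref{ThmExistence} is complete and has bounded curvature.
If $\varphi$ is $T^m$-invariant, its moment polytope is $[0,\infty)^n$.
If $\delta>0$, then $g$ satisfies (B), (C) and (\ref{EqnVolume}), with constants depending on $\eps$ and $\delta$.
\end{proposition}
{\it Proof}.
The matrix $h$ is comparable to $(\lambda+s)I$ and $H$ to $s$.
So by (\ref{EqnMetric}) the proper function $|y|+\sqrt s$ is Lipschitz, and $g$ is complete.

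Work over $|y-y_0|<1$, rescaled so that $\lambda_0=1$.
By (\ref{EqnApproxData}) and (\ref{EqnPsi}), $A-{\rm Im}(\bar y\cdot dy)$ is bounded in $C^3(\hat g)$.
Multiplying $\xi$ by a phase that is linear in $y$ removes the exact form ${\rm Im}(\bar y_0\cdot dy)$, after which $A$ itself is bounded.
The first line of (\ref{EqnMetric}) then shows that $g/q$ is uniformly equivalent to $\hat g$, and the second shows that it is bounded in $C^3(\hat g)$.
Undoing the rescaling, we obtain
\begin{equation}\label{EqnCurv}
|\Riem|\le C(\lambda+s)^{-1},\qquad\inj\ge C^{-1}(\lambda+s)^{1/2}.
\end{equation}

In the toric case, normalize the moment map to vanish at the origin.
On $(\C^*)^n$ it is the gradient of a strictly convex function on $\R^n$, so its image is an open convex subset of the orthant.
Every coordinate axis has infinite area, so the closure of this image contains the $n$ edges of the orthant.
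The image is therefore the whole open orthant.
The same argument on each coordinate subspace gives the faces.

Now let $\delta>0$, so that $m=1$.
The function $\sqrt{\lambda+s}$ is Lipschitz, because $|\partial_y\lambda|\le C\lambda$.
For large $|y|$, the radial derivative of $\log\lambda$ lies between two positive constants.
Hence the radial path in $\{s=0\}$ from the origin to $(y,0)$ has length at most $C\sqrt{\lambda(y)}$.
The ray in the fiber from there to the level $s$ has length at most $C\sqrt s$.
So $1+r$ is comparable to $\sqrt{\lambda+s}$, and (\ref{EqnCurv}) gives (B) and (C).

Finally, $D$ is comparable to $s^{n-2}(\lambda+s)$.
The volume of $\{\lambda+s\le R^2\}$ therefore lies between constant multiples of $R^{2n}\,{\rm Area}\{\lambda\le R^2/2\}$ and $R^{2n}\,{\rm Area}\{\lambda\le R^2\}$, where the areas are Euclidean.
For large $R$ both sets are disks of radius comparable to $\log R$. This is (\ref{EqnVolume}).
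\qed

\subsection{Prescribing the induced metric}\label{SubSecFlex}

{\it Proof of Theorem \ref{TheoremFlex}}.
Take $k=n-m$.
The subspace $\C^m\times\{0\}$ is the fixed set of $U(k)$, so it is totally geodesic.

First let $\chi_0$ be $G$-invariant and obey (\ref{EqnData}).
Choose a $G$-invariant potential by averaging, and apply Theorem \ref{ThmExistence}.
By (\ref{EqnChiEps}), (\ref{EqnApproxData}) and (\ref{EqnPsi}), the induced metric is
\[
h(y,0)=\chi_0(\eps y)+\delta\lambda^{\rho_\eps}\mathcal I(\eps y)+\OO(\eps^2\lambda).
\]
In the coordinate $y'=\eps y$, the metric $\eps^2g$ induces the matrix $h(y'/\eps,0)$.
If $\delta=0$, then $\lambda=1$, and this matrix is within $O(\eps^2)$ of $\chi_0$ in every $C^i(\C^m)$.
If $\delta>0$, it tends to $\chi_0+\delta\mathcal I$ in $C^\infty_{loc}$ as $\eps\to0$, and we may then let $\delta\to0$.
With Proposition \ref{PropGeometry}, this proves the theorem for $\chi_*=\chi_0$.

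Next let $\chi_*$ be as in ({\it i}).
Convolve it with an approximate identity made from a real radial Schwartz function whose Fourier transform has compact support.
The results are closed and $G$-invariant, and converge to $\chi_*$ uniformly with all derivatives.
By Bernstein's inequality they eventually obey (\ref{EqnData}), each with its own $M$.
A diagonal sequence proves the theorem for such $\chi_*$.

Finally let $\chi_*=\ddb\varphi_*$ be arbitrary, with $\varphi_*$ invariant, and fix $R$.
For large $K$, take the regularized maximum of $\varphi_*$ and $K(|y|^2-(R+1)^2)$ on $|y|\le R+2$, and extend it by the second function.
The resulting K\"ahler metric is $G$-invariant, equals $\chi_*$ on $|y|\le R$, and is constant outside a compact set.
The previous case applies to it, and we let $R\to\infty$.
\qed

\subsection{A Hilbert cube of toric metrics}\label{SubSecCube}

{\it Proof of Theorem \ref{TheoremCube}}.
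Take $m=1$, $k=n-1$ and $\delta=1$.
The Bessel functions $\mathcal J_l(y)=J_0(2|y|/l)$, $l\ge1$, obey $\mathcal J_l(0)=1$, $\triangle_0\mathcal J_l=-l^{-2}\mathcal J_l$ and $|\partial^\alpha\mathcal J_l|\le2^{|\alpha|}$.
For $t=(t_l)\in[0,1]^{\mathbb N}$ put
\[
\varphi=|y|^2-\sum_l2^{-l-1}l^2t_l\,\mathcal J_l,\qquad\chi_0=1+\sum_l2^{-l-1}t_l\,\mathcal J_l.
\]
Then (\ref{EqnData}) holds with $M=2$.
Fix one small $\eps$, and let $g_t$ be the metric of Theorem \ref{ThmExistence}.
It has the required geometry by Proposition \ref{PropGeometry}.

If $t^{(i)}\to t$, the approximate solutions converge locally smoothly.
The corrections $\psi$ subconverge in $C^{10}_{loc}$ to a small solution for $t$, which by uniqueness is the correction for $t$.
Elliptic regularity then gives $g_{t^{(i)}}\to g_t$ in $C^\infty_{loc}$.

It remains to suppose that $\Psi^*g_{t'}=\beta g_t$ for a diffeomorphism $\Psi$ and a constant $\beta>0$, and to prove $t=t'$.

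\underline{\it We may assume that $\Psi$ is linear.}
The curvature of $g_t$ tends to zero at infinity, and by (\ref{EqnVolume}) it is not identically zero.
So the isometry group preserves the compact set where $|\Riem|$ is largest, and is compact.
A torus in it that contains $T^n$ fixes the origin, and so embeds in $O(2n)$.
Thus $T^n$ is a maximal torus.
After composing with an isometry, $\Psi$ normalizes $T^n$.
Then $\Psi$ fixes the origin, and $d\Psi_0$ permutes the coordinate lines.

The parallel complex structure $\Psi^*J$ equals $\pm J$ on each of these lines.
If the signs differed, $g_t$ would split as a product of two non-compact factors.
This is impossible for a non-flat metric whose curvature tends to zero.
Complex conjugation is an isometry, so we may take $\Psi$ holomorphic.
By equivariance, each component of $\Psi$ is then a multiple of one coordinate.
The distance $r$ grows exponentially in $|y|$ along the $y$-axis, and at most polynomially in $|\zeta|$ along the other axes.
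Hence $\Psi(y,\zeta)=(ay,\Psi'\zeta)$ for some $a\in\C^*$ and some linear map $\Psi'$.

\underline{\it The parameters are visible at infinity.}
The map $\Psi$ commutes with the center of $U(k)$, so it multiplies the moment map $s$ by $\beta$.
Along $y=0$ we have $A=0$ by symmetry.
Therefore (\ref{EqnMetric}) gives
\[
|a|^2h_{t'}(0,\beta s)=\beta\,h_t(0,s).
\]
The numbers $\rho_l=\rho(-\eps^2/l^2)\in(0,\frac18)$ are strictly decreasing in $l$.
By (\ref{EqnX}), (\ref{EqnOuter}) and (\ref{EqnPsi}),
\[
h_t(0,s)=s+\sum_l2^{-l-1}t_l\,s^{\rho_l}+1+o(1)\qquad(s\to\infty).
\]
The leading terms give $|a|=1$, and then
\[
\sum_l2^{-l-1}\big(t'_l\beta^{\rho_l}-\beta t_l\big)s^{\rho_l}=\beta-1+o(1).
\]
If some coefficient on the left were non-zero, the first such term would dominate the sum and make it unbounded.
So all the coefficients vanish. Hence $\beta=1$ and $t'=t$.
\qed

\subsection{Examples}

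\noindent{\bf Example 1}. {\it The model on $\C^3$.}

Take $m=1$, $k=2$ and $\chi=1$.
Then $c=\frac13$, $\mu=6$ and $1/H=1/s+2/(3+s)$.
With $s=x_2+x_3$, the corresponding solution of (\ref{EqnAbreu}) on the octant is
\[
U=\sum_{i=1}^3x_i\log x_i-x_1\log(1+s)+2(3+s)\log(3+s).
\]
For $n=3$, the metrics of Theorem \ref{TheoremCube} are assembled from rescaled copies of this one along the edge $x_2=x_3=0$.
The construction needs $m\ge1$ in order to have waves, and $k\ge2$ in order to have $\kappa>0$.
This is why it has no counterpart on the quadrant.

\medskip\noindent{\bf Example 2}. {\it Holomorphic functions of logarithmic growth.}

On $(\C^n,g_t)$ we have $|y|\le C\log(2+r)$.
So for every $d>0$, the holomorphic functions of growth $O(r^d)$ include all polynomials in $y$, and form an infinite-dimensional space.
Under ${\rm Ric}\ge0$, the Cheng-Yau estimate allows only constants when $d<1$.
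Zero scalar curvature gives no such Liouville theorem, even together with (B) and (C).

\end{document}
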